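\documentclass{amsart}
\usepackage{mathptmx}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\DeclareMathOperator{\qf}{qf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\def\1{{\rm (1)}}
\def\2{{\rm (2)}}
\def\3{{\rm (3)}}
\def\4{{\rm (4)}}

\begin{document}

\title[Gaussian rings and cyclic purity]{Gaussian rings are the cyclically pure subrings of arithmetical rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
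This paper proves that a commutative ring is Gaussian if and only if it has an arithmetical extension from which all its ideals are contracted. Equivalently, a quotient $\Z[X]/I$ of a polynomial ring is Gaussian if and only if every ideal containing $I$ is integrally closed. More precisely, every ring maps to a homomorphic image of a B\'ezout domain in such a way that the arithmetical, Gaussian, and Pr\"ufer conditions become three degrees of purity of this one map. As a consequence, Gauss's content formula implies every ideal-membership law that holds in the rings of integers of number fields. No finiteness condition and no restriction on the characteristic is imposed.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, rings are commutative with identity, and $c(f)$ denotes the ideal generated by the coefficients of a polynomial $f$. Pr\"ufer domains can be defined in many equivalent ways, and the definitions part company in the presence of zerodivisors. Three of them concern us here. A ring is \1 \emph{arithmetical} if its finitely generated ideals are locally principal; \2 \emph{Gaussian} if $c(fg)=c(f)c(g)$ for all polynomials $f,g$ in one variable; \3 \emph{Pr\"ufer} if its finitely generated regular ideals are invertible. A local arithmetical ring is a \emph{chain ring}, i.e., its ideals are totally ordered. One has
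\begin{center}
Arithmetical $\Rightarrow$ Gaussian $\Rightarrow$ Pr\"ufer
\end{center}
and neither arrow can be reversed.

In 1965, Tsang introduced Gaussian rings and characterized the local ones by conditions on pairs of elements \cite{T}. In 1998, Anderson and Camillo showed that a ring is Gaussian exactly when all its homomorphic images are Armendariz \cite{AC}. The internal structure of these rings was developed by Bazzoni and Glaz \cite{BG} and by Lucas \cite{Lu2}. Bakkari, Kabbaj, and Mahdou \cite{BKM}, and then Couchot \cite{Co}, obtained large families of non-arithmetical Gaussian rings from trivial ring extensions. Yet Gaussian rings keep behaving like arithmetical ones: their weak dimension is $0$, $1$, or $\infty$ (Donadze-Thomas \cite{DT}), and their finitistic weak dimension is at most $2$ (Zhang \cite{Zh}).

Behind much of this work lies the question of why the content formula holds when it does. The evident reason is that one of the contents is locally principal. The Kaplansky-Tsang conjecture predicted that there is no other reason over a domain. This was confirmed over locally approximately Gorenstein rings \cite{HH}, over domains \cite{LR}, and for regular contents \cite{Lu}, but every non-arithmetical Gaussian ring violates the analogous statement. We show that, for Gaussian rings, the evident reason is nevertheless the only one, provided that one looks for it in a larger ring.

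Recall that a homomorphism $R\rightarrow R'$ is \emph{cyclically pure} if every ideal of $R$ is the contraction of its extension to $R'$. It is \emph{pure} if every finite system of linear equations over $R$ that is solvable in $R'$ is solvable in $R$. The content formula descends along cyclically pure maps, so a cyclically pure subring of an arithmetical ring is Gaussian. Our main result is the converse:
\begin{center}
\emph{Every Gaussian ring is a cyclically pure subring of an arithmetical ring.}
\end{center}
The arithmetical ring can be taken to be a homomorphic image of a B\'ezout domain.

We write $\overline{J}$ for the integral closure of an ideal $J$, and $A\propto E$ for the trivial ring extension of $A$ by a module $E$. We use freely that ideals of valuation domains are integrally closed, that integral closedness survives intersection and contraction, and that the Gaussian property passes to quotients and localizations. General references are \cite{FS,Gi,HS}.

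Section~\ref{sec:2} proves a place extension theorem for targets with zerodivisors: ``a homomorphism from a polynomial ring over a Pr\"ufer domain to a sufficiently saturated chain ring extends to a valuation overring.''

Section~\ref{sec:3} deals with irreducibility. A conjecture in \cite{BKM} implies that a local Gaussian ring with irreducible zero ideal is a chain ring, which fails by an example of Couchot. We prove that ``a Gaussian ring with irreducible zero ideal embeds in a chain ring.'' The proof combines Section~\ref{sec:2} with the theorem of Gabber and Ramero on cotangent complexes of valuation domains.

Section~\ref{sec:4} contains the main result. To a presentation of a ring $R$ we attach a homomorphic image $R^{\sharp}$ of a Kronecker function ring, and we show that ``$R$ is arithmetical (resp., Gaussian, Pr\"ufer) if and only if $R\rightarrow R^{\sharp}$ is pure (resp., is cyclically pure, contracts all regular ideals).'' The same theorem identifies the subrings of Gaussian rings.

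Section~\ref{sec:5} gives two applications. By a classical theorem of Kronecker, the content formula is a particular family of integral dependence relations. We show that a ring satisfying this family satisfies all of them. We also prove that ``an ideal $I$ of a regular ring $A$ is integrally closed if and only if $A/I$ embeds in a Gaussian ring.''

\section{Homomorphisms into chain rings}\label{sec:2}

This section extends homomorphisms with values in a chain ring to valuation domains. Some hypothesis on the target is needed (Remark~\ref{rem:FS}). For a cardinal $\kappa$, call a ring $C$ \emph{$\kappa$-compact} if every finitely solvable system of fewer than $\kappa$ polynomial equations over $C$ is solvable in $C$.

We use the following facts from model theory \cite{CK}. Every ring has a $\kappa$-saturated elementary extension, and $\kappa$-saturated rings are $\kappa$-compact. The union of an elementary chain is an elementary extension of each of its members. Elementary extensions are pure, and they preserve the properties of being local, Gaussian, or a chain ring, since these are expressed by first-order sentences.

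\begin{thm}\label{thm:ext}
Let $D$ be a Pr\"ufer domain, $X$ a set of indeterminates, and $C$ a $\kappa$-compact chain ring, where $\kappa>|D[X]|+\aleph_{0}$. Then every ring homomorphism $\varphi:D[X]\rightarrow C$ extends to a valuation overring of $D[X]$.
\end{thm}

Two lemmas on monoids prepare the proof. Groups are abelian and written multiplicatively. A \emph{valuation monoid} of a group $H$ is a submonoid $P$ with $P\cup P^{-1}=H$. Given a subgroup $U$, call a submonoid \emph{simplicial} if it has the form $Uz_{1}^{\N}\cdots z_{n}^{\N}$ with $z_{1},\dots,z_{n}$ independent modulo $U$. The first lemma is a form of the Perron algorithm used by Zariski \cite{Z}.

\begin{lemma}\label{lem:perron}
Let $T$ be a commutative monoid in which, of any two elements, one divides the other. Let $\theta:M\rightarrow T$ be a homomorphism from a simplicial monoid, and let $F$ be a finite subset of the group generated by $M$. Then $\theta$ extends to a simplicial monoid that generates the same group and contains $s$ or $s^{-1}$ for each $s\in F$.
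\end{lemma}

\begin{proof}
It suffices to treat one element $s=u\prod z_{i}^{e_{i}}$, where $u\in U$. If the $e_{i}$ are all $\geq0$ or all $\leq0$, we are done. Otherwise let $e_{i}>0$ be a largest exponent and $e_{j}<0$ a smallest one. If $\theta(z_{j})=\theta(z_{i})t$, replace the generator $z_{j}$ by $z_{j}/z_{i}$ and send it to $t$. If not, do the same with $i$ and $j$ interchanged. This extends $\theta$ to a larger simplicial monoid. It replaces one of $e_{i},e_{j}$ by $e_{i}+e_{j}$, which lies strictly between them, and leaves the other exponents unchanged. So either the difference between the extreme exponents drops, or it stays the same and the number of extreme exponents drops. Hence the process stops.
\end{proof}

\begin{lemma}\label{lem:monoid}
Let $P$ be a valuation monoid of $H$, let $H':=H\times\langle f\rangle$ with $f$ of infinite order, and let $\Lambda\subseteq Hf$ satisfy $P\Lambda\subseteq\Lambda$. Let $C$ be a $\kappa$-compact chain ring with $\kappa>|H'|$. Suppose $\psi:P\cup\Lambda\rightarrow C$ satisfies $\psi(1)=1$ and $\psi(ps)=\psi(p)\psi(s)$ for $p\in P$ and $s\in P\cup\Lambda$. Then $\psi$ extends to a multiplicative map on a valuation monoid $P'$ of $H'$.
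\end{lemma}

\begin{proof}
Let $U$ be the group of units of $P$, and let $F$ be a finite subset of $H'$. If $F\cap\Lambda\neq\emptyset$, choose $z\in F\cap\Lambda$ with $F\cap\Lambda\subseteq Pz$ and put $t:=\psi(z)$. Otherwise put $z:=f$ and $t:=0$. Write each $s\in F$ as $h_{s}z^{n_{s}}$ with $h_{s}\in H$.

The group $H/U$ is totally ordered, hence torsion-free. So the group generated by $U$ and the $h_{s}$ is generated by a simplicial submonoid of $P$. Apply Lemma~\ref{lem:perron} to the inclusion of this submonoid in $T:=P$. By cancellation, the extended map is again an inclusion. We obtain a simplicial $M\subseteq P$ containing $h_{s}$ or $h_{s}^{-1}$ for each $s\in F$. Since $U\subseteq M$, we have $h_{s}\in M$ whenever $h_{s}\in P$.

Map the simplicial monoid $Mz^{\N}$ to $C$ by $\psi$ on $M$ and by $z\mapsto t$. This monoid contains $F\cap(P\cup\Lambda)$, and the map agrees with $\psi$ there. By Lemma~\ref{lem:perron} with $T:=C$, it extends to a multiplicative map $\psi_{F}$ on a monoid $M_{F}\subseteq H'$ containing $s$ or $s^{-1}$ for each $s\in F$.

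Choose an ultrafilter on the set of finite subsets of $H'$ that contains $\{F\mid s\in F\}$ for each $s\in H'$. The elements lying in $M_{F}$ for almost all $F$ form a valuation monoid $P'\supseteq P\cup\Lambda$ of $H'$. Consider the equations
$$y_{s}y_{s'}=y_{ss'}\quad(s,s'\in P'),\qquad y_{s}=\psi(s)\quad(s\in P\cup\Lambda).$$
Any finitely many of them are solved by a suitable $\psi_{F}$. A solution of the whole system is the required extension.
\end{proof}

The next argument adjoins polynomials in order of increasing degree, in the manner of Mac Lane's key polynomials \cite{ML}.

\begin{proof}[Proof of Theorem~\ref{thm:ext}]
Localizing $D$ at the contraction of the maximal ideal of $C$, we may assume that $D$ is a valuation domain $V$. Well-order $X$ and take unions at limit steps. This reduces the problem to a single indeterminate $x$. Put $K:=\qf(V)$, and consider the triples $(\Sigma,P,\psi)$ such that:
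\begin{enumerate}
\item[(a)] $K\setminus\{0\}\subseteq\Sigma\subseteq K[x]\setminus\{0\}$; if $h\in\Sigma$, then $\Sigma$ contains all nonzero polynomials of degree less than $\deg h$; and $x\in\Sigma$ unless $\Sigma=K\setminus\{0\}$;
\item[(b)] $P\supseteq V\setminus\{0\}$ is a valuation monoid of the group $H\subseteq K(x)\setminus\{0\}$ generated by $\Sigma$;
\item[(c)] $\psi:B\rightarrow C$ is a ring homomorphism extending $\varphi$, where $B$ is the ring generated by $P$ and $x$.
\end{enumerate}
One such triple is $(K\setminus\{0\},V\setminus\{0\},\varphi)$. By Zorn's lemma there is a triple $(\Sigma,P,\psi)$ that is maximal under extension. It suffices to prove $\Sigma=K[x]\setminus\{0\}$, for then $B$ is a valuation domain of $K(x)$.

Let $O$ be the localization of $B$ at the contraction of the maximal ideal of $C$, and extend $\psi$ to $O$. Maximality gives
\begin{equation}\label{eq:max}H\cap O=P.\end{equation}
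Suppose some nonzero polynomial lies outside $\Sigma$. Choose one, $f$, of least degree $d\geq1$, taking $f:=x$ if $\Sigma=K\setminus\{0\}$. The members of $\Sigma$ have degree at most $d$, and $\Sigma\cup\{f\}$ satisfies (a). Let $H'$ be the group it generates. If $f\in HO^{\times}$, then $H'\cap O$ is a valuation monoid of $H'$ and yields a larger triple. Hence
\begin{equation}\label{eq:key}f\notin HO^{\times}.\end{equation}
In particular, $f$ is irreducible and divides no member of $\Sigma$, so that $H'=H\times\langle f\rangle$.

Apply Lemma~\ref{lem:monoid} with $\Lambda:=Hf\cap O$ to get a valuation monoid $P'$ of $H'$ and a multiplicative map $\psi':P'\rightarrow C$. Let $Q\subseteq O\cap P'$ be the monoid generated by $P\cup\Lambda$. Then $\psi'=\psi$ on $Q$. Moreover $x\in Q$, because either $x\in H\cap O$ or $x=f\in\Lambda$.

\smallskip
\emph{Claim 1. Let $h$ be a product of members of $\Sigma$, and write $h=\sum h_{i}f^{i}$ with $\deg h_{i}<d$. Then $h_{i}f^{i}/h\in Q\cup\{0\}$ for all $i$.}

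First let $\deg h<2d$, so that $h=h_{0}+h_{1}f$. We may assume $h_{1}\neq0$. Then $h_{0}\neq0$ since $f\notin H$, and $h_{0},h_{1}\in H$. If $h_{0}/h\notin P$, then $h/h_{0}$ lies in the maximal ideal of $O$ by (\ref{eq:max}), and
$$f=-\frac{h_{0}}{h_{1}}\Big(1-\frac{h}{h_{0}}\Big)$$
contradicts (\ref{eq:key}). So $h_{0}/h\in P$ and $h_{1}f/h=1-h_{0}/h\in\Lambda$.

This case covers the members of $\Sigma$ and the products of two nonzero polynomials of degree less than $d$. Multiplying out and using induction on the number of factors, we can therefore write a general $h$ as a sum of terms $gf^{i}$ with $\deg g<d$ and $gf^{i}/h\in Q$. Take two such terms $gf^{i}$ and $g'f^{i}$ with the same exponent, say with $g'/g\in P$. Then $(g+g')/g$ is zero or lies in $H\cap O=P$. So their sum is zero or a term of the same kind, and the claim follows by collecting terms.

\smallskip
\emph{Claim 2. If $s_{1},\dots,s_{r}\in P'$ and $\sum s_{j}=0$, then $\sum\psi'(s_{j})=0$.}

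Write $s_{j}=g_{j}f^{n_{j}}/h$, where $h$ and the $g_{j}$ are products of members of $\Sigma$. Expand $g_{j}=\sum_{i}g_{ji}f^{i}$ with $\deg g_{ji}<d$, omitting zero terms, and put $t_{ji}:=g_{ji}f^{i}/g_{j}$. By Claim 1, $t_{ji}\in Q$. The relation $\sum_{i}t_{ji}=1$ holds in $O$, so $\sum_{i}\psi'(t_{ji})=1$ and
$$\sum_{j}\psi'(s_{j})=\sum_{n}\ \sum_{n_{j}+i=n}\psi'(s_{j}t_{ji}).$$
Fix $n$. The elements $s_{j}t_{ji}=g_{ji}f^{n}/h$ with $n_{j}+i=n$ have sum zero, by uniqueness of $f$-adic expansions. They lie in the coset $Hf^{n}$, so they can be written as $p_{1}w,\dots,p_{l}w$, where $w$ is one of them and $p_{k}\in P$. Then $\sum p_{k}=0$, and the inner sum equals $\psi(\sum p_{k})\psi'(w)=0$. This proves the claim.

\smallskip
Since $\psi'(-1)=-1$, Claim 2 shows that $\psi'$ extends to a homomorphism on the ring generated by $P'$. It agrees with $\psi$ on $P$ and at $x$, hence on $B$. Thus $(\Sigma\cup\{f\},P',\psi')$ is a larger triple, a contradiction.
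\end{proof}

\begin{corollary}\label{cor:ker}
Let $D$ be a Pr\"ufer domain. The kernel of any homomorphism from $D[X]$ to a chain ring is integrally closed.
\end{corollary}

\begin{proof}
Replace the target by a sufficiently saturated elementary extension. By Theorem~\ref{thm:ext}, the kernel is contracted from a valuation domain.
\end{proof}

\begin{remark}\label{rem:FS}
Kaplansky asked whether every chain ring is a homomorphic image of a valuation domain. Fuchs, Salce, and Shelah gave counterexamples, which are trivial ring extensions of valuation domains by non-standard uniserial modules \cite{FS,FSh}. So the compactness hypothesis cannot be dropped from Theorem~\ref{thm:ext}.
\end{remark}

\section{Gaussian rings with irreducible zero ideal}\label{sec:3}

This section passes from chain rings to Gaussian rings. Bakkari, Kabbaj, and Mahdou proposed local irreducibility of the zero ideal as the condition that forces Gaussian polynomials to have locally principal content \cite[Section 4]{BKM}. For Gaussian rings, their prediction holds after a ring extension. Example~\ref{ex:couchot} shows that the extension is necessary.

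\begin{thm}\label{thm:irr}
A Gaussian ring whose zero ideal is irreducible embeds in a chain ring.
\end{thm}

For a local Gaussian ring $R$, put $S(R):=\{a\in R\mid a^{2}=0\}$. We recall two standard facts \cite{T,BG} (see also \cite[Section 2]{DT}):
\begin{enumerate}
\item[(G1)] For $a,b\in R$, the ideal $(a,b)^{2}$ equals $(a^{2})$ or $(b^{2})$. Hence the square of every finitely generated ideal is principal.
\item[(G2)] $S(R)$ is an ideal, $S(R)^{2}=0$, and $R/S(R)$ is a chain ring.
\end{enumerate}
A ring is \emph{subdirectly irreducible} if some element $\sigma\neq0$ is a multiple of every nonzero element. This property passes to elementary extensions. The proof of the theorem rests on three lemmas.

\begin{lemma}\label{lem:ann}
In a subdirectly irreducible Gaussian ring, the annihilators of elements are totally ordered.
\end{lemma}

\begin{proof}
Suppose $ya=0\neq yb$ and $zb=0\neq za$. Replacing $y$ and $z$ by multiples, we may assume $yb=za=\sigma$. Then the product of the polynomials $a+bx$ and $y-zx$ is zero, while the product of their contents contains $\sigma$. This is impossible in a Gaussian ring.
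\end{proof}

\begin{lemma}\label{lem:cover}
Every local Gaussian ring $R$ has an elementary extension $R^{*}$ such that $R^{*}/S(R^{*})$ is a homomorphic image of a valuation domain.
\end{lemma}

\begin{proof}
Start with $R_{0}:=R$ and $V_{0}:=\Z$. Given a map from a Pr\"ufer domain $V_{n}$ to $R_{n}/S(R_{n})$, extend it to a surjection from a polynomial ring $V_{n}[X_{n}]$. Let $R_{n+1}$ be a $\kappa$-saturated elementary extension of $R_{n}$, with $\kappa>|V_{n}[X_{n}]|+\aleph_{0}$. The chain ring $R_{n+1}/S(R_{n+1})$ is $\kappa$-compact, since an equation $p=0$ over it amounts to an equation $p^{2}=0$ over $R_{n+1}$. Theorem~\ref{thm:ext} gives a valuation domain $V_{n+1}\supseteq V_{n}[X_{n}]$ with a compatible map to $R_{n+1}/S(R_{n+1})$, whose image contains $R_{n}/S(R_{n})$. For $R^{*}:=\bigcup R_{n}$, the valuation domain $\bigcup V_{n}$ maps onto $R^{*}/S(R^{*})$.
\end{proof}

\begin{lemma}\label{lem:def}
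Let $V\subseteq V'$ be a local extension of valuation domains, $E$ an injective $V'$-module, $\fb$ an ideal of $V'$, and $F:=(0:_{E}\fb)$. Let $T$ be a ring with a square-zero ideal $S$ such that $T/S=V$, and let $j:S\rightarrow F$ be $V$-linear. Then there are a square-zero extension $T'$ of $V'$ by the module $F$ and a ring homomorphism $T\rightarrow T'$ inducing $j$ and the inclusion $V\subseteq V'$.
\end{lemma}

\begin{proof}
Let $L$ be the cotangent complex of $V'$ over $V$. The required extension exists if and only if an obstruction class in $\Ext^{2}_{V'}(L,F)$ vanishes (\cite[Chapter III]{Il}, \cite[Tag 08SP]{St}). Gabber and Ramero proved that, for any extension of valued fields, $H_{i}(L)=0$ for $i\geq2$ and $H_{1}(L)$ is torsion-free (\cite[Section 6.5]{GR}; see also \cite[Theorem 4.3.1]{Mx}). Over a valuation domain, torsion-free modules are flat and $\Tor_{2}$ vanishes. Hence $H_{2}(L\otimes^{\mathbf{L}}_{V'}V'/\fb)=0$. Since $E$ is injective and $F=\Hom_{V'}(V'/\fb,E)$, adjunction gives
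$$\Ext^{2}_{V'}(L,F)\cong\Hom_{V'}\big(H_{2}(L\otimes^{\mathbf{L}}_{V'}V'/\fb),E\big)=0.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:irr}]
Let $R$ be Gaussian with irreducible zero ideal.

\emph{Step 1: Reductions.} For each $a\neq0$, choose an ideal $J_{a}$ maximal with respect to $a\notin J_{a}$. Then $R/J_{a}$ is a subdirectly irreducible Gaussian ring. By irreducibility, some ultrafilter on $R\setminus\{0\}$ contains all the sets $bR\setminus\{0\}$ with $b\neq0$. As $b\notin J_{a}$ for $a\in bR\setminus\{0\}$, the ring $R$ embeds in the corresponding ultraproduct of the $R/J_{a}$. An ultraproduct of chain rings is a chain ring, so we may assume that $R$ is subdirectly irreducible, with least nonzero ideal $R\sigma$.

The ideal $M:=(0:\sigma)$ is maximal and the elements outside it are regular. So $R$ embeds in $R_{M}$, which is again subdirectly irreducible, and we may assume that $R$ is local. Put $S:=S(R)$. By Lemma~\ref{lem:cover}, we may also assume that $R/S=V/\fa$ for a valuation domain $V$ and an ideal $\fa$. If $S=0$ we are done, so let $\sigma\in S$. We regard $S$ as a $V$-module.

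\emph{Step 2: Enlarging $S$.} Let $(V',\m')$ be a maximal immediate extension of $V$, and put $K':=\qf(V')$. Thus $V'$ is faithfully flat over $V$, and each of its elements is a unit times an element of $V$. Since $V'$ is a maximal valuation domain, $E:=K'/\m'$ is an injective $V'$-module (Matlis \cite{Ma}). By flatness it is injective over $V$ too. So the map $V\sigma\rightarrow E$ sending $\sigma$ to $1+\m'$ extends to a $V$-linear map $S\rightarrow E$. The latter is injective, because every nonzero submodule of $S$ contains $\sigma$.

Identify $S$ with its image, and put $F:=V'S=J/\m'$, where $V'\subseteq J\subseteq K'$. Let $\fb$ be the annihilator of $F$ in $V'$. If $c\in K'\setminus J$, then $J\subseteq c\m'$. So $c^{-1}$ lies in $\fb$, and it does not annihilate $c+\m'$. Therefore $F=(0:_{E}\fb)$.

\emph{Step 3: Enlarging $R$.} The fiber product $T:=R\times_{R/S}V$ is a square-zero extension of $V$ by $S$, and $R=T/N$ with $N:=0\times\fa$. Lemma~\ref{lem:def} gives a map $T\rightarrow T'$, where $T'$ is a square-zero extension of $V'$ by $F$. We have $NF=0$ because $\fa S=0$.

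We claim that $NT'\cap F=0$. Since $N$ is a directed union of principal ideals, an element of $NT'$ has the form $(0,a)\tau$ with $a\in\fa$ and $\tau\in T'$. If it lies in $F$, its image in the domain $V'$ is zero. Then $a=0$ or $\tau\in F$, and in both cases the element is zero.

Hence $R':=T'/NT'$ is a square-zero extension of $V'/\fa V'$ by $F$. In particular, it is local. The map $R\rightarrow R'$ induces the injections $S\subseteq F$ and $V/\fa\rightarrow V'/\fa V'$. So $R\subseteq R'$ and $R\cap F=S$.

\emph{Step 4: $F\subseteq aR'$ for every $a\in R\setminus S$.} All annihilators in this step are taken in $R$. Observe first that
\begin{equation}\label{eq:sq}e\in S\ \text{ and }\ (0:e)\subseteq(0:b)\quad\Longrightarrow\quad b\in S.\end{equation}
Indeed, $e^{2}=0$ gives $eb=0$, which in turn gives $b^{2}=0$.

Let $0\neq e\in S$. By (\ref{eq:sq}) and Lemma~\ref{lem:ann}, $(0:a)\subseteq(0:e)$. Choose $y\in R$ with $ye=\sigma$. Then $ya\neq0$, so $zya=\sigma$ for some $z\in R$. Now $y$ annihilates $e-za$ but not $e$. By Lemma~\ref{lem:ann}, $(0:e)\subseteq(0:e-za)$, and so $za\in S$ by (\ref{eq:sq}).

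Write $e=c+\m'$ and $za=c'+\m'$ in $E$, and let $v\in V$ lift the class of $y$ in $R/S$. Both $vc$ and $vc'$ are congruent to $1$ modulo $\m'$. Hence $c/c'$ is a unit of $V'$, and $e\in V'(za)\subseteq aR'$. As $S$ generates $F$, the assertion follows.

\emph{Step 5: $R'$ is a chain ring.} Let $b\in R'\setminus F$. Since $V'$ is immediate over $V$, we can write $b=ua+e$ with $u$ a unit of $R'$, $a\in R\setminus S$, and $e\in F$. By Step 4, $e=wa$ for some $w\in R'$, and $w$ is a nonunit because $a\notin F$. So $bR'=(u+w)aR'=aR'\supseteq F$. Thus every ideal of $R'$ contains $F$ or is contained in $F$. The ideals of the first kind correspond to ideals of $V'/\fa V'$, and those of the second kind are $V'$-submodules of $K'/\m'$. Both families are totally ordered, which completes the proof.
\end{proof}

\begin{example}\label{ex:couchot}
This construction is due to Couchot \cite{Co}. Let $V$ be a valuation domain that is not almost maximal, and let $E_{0}$ be the injective hull of its residue field. Then $E_{0}$ is divisible, faithful, and not uniserial. So $R:=V\propto E_{0}$ is a subdirectly irreducible Gaussian ring that is not arithmetical. With the notation of Step 2, $R$ embeds in the chain ring $V'\propto(K'/\m')$.
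\end{example}

\section{Pr\"ufer conditions and purity}\label{sec:4}

This section proves the main result. Present a ring as $R=A/I$, where $A:=D[X]$ is a polynomial ring over a Pr\"ufer domain. Every ring has such a presentation with $D=\Z$. For a local ring $W$, let $W(t)$ denote the localization of $W[t]$ at the polynomials with unit content. Krull's Kronecker function ring of $A$ is
$$B:=\bigcap W(t),$$
where $W$ ranges over the valuation overrings of $A$. It is a B\'ezout domain \cite[Section 32]{Gi}, and
\begin{equation}\label{eq:kr}JB\cap A=\overline{J}\quad\text{for every ideal $J$ of $A$.}\end{equation}
Indeed, $JB\cap A$ lies in every $JW$, hence in $\overline{J}$. Conversely, if $a$ is integral over a nonzero ideal $(a_{0},\dots,a_{n})\subseteq J$, then $a/\sum a_{i}t^{i}\in B$. We put
$$R^{\sharp}:=B/IB.$$
All finitely generated ideals of $R^{\sharp}$ are principal.

\begin{thm}\label{thm:main}
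Let $R=A/I$ be as above, and let $\rho:R\rightarrow R^{\sharp}$ be the natural map. Then:\\
\1 $R$ embeds in a Gaussian ring if and only if $\rho$ is injective if and only if $I$ is integrally closed.\\
\2 $R$ is Gaussian if and only if $\rho$ is cyclically pure if and only if every ideal of $A$ containing $I$ is integrally closed.\\
\3 $R$ is Pr\"ufer if and only if every regular ideal of $R$ is contracted from $R^{\sharp}$.\\
\4 $R$ is arithmetical if and only if $\rho$ is pure.
\end{thm}

\begin{proof}
By (\ref{eq:kr}), an ideal $J/I$ of $R$ is contracted from $R^{\sharp}$ exactly when $J$ is integrally closed. This gives the second equivalence in \1 and in \2.

\1 Suppose $R\subseteq G$ with $G$ Gaussian. The zero ideal of $G$ is an intersection of irreducible ideals. By Theorem~\ref{thm:irr}, $I$ is therefore an intersection of kernels of maps from $A$ to chain rings. It is integrally closed by Corollary~\ref{cor:ker}. Conversely, if $\rho$ is injective, then $R$ embeds in the Gaussian ring $R^{\sharp}$.

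\2 If $R$ is Gaussian, so is $A/J$ for each $J\supseteq I$, and $J$ is integrally closed by \1. Conversely, for polynomials $f,g$ over $R$ we have $c(fg)R^{\sharp}=c(f)c(g)R^{\sharp}$. If $\rho$ is cyclically pure, this contracts to $c(fg)=c(f)c(g)$.

\3 Let $R$ be Pr\"ufer, and let $\fa$ be an ideal containing a regular element $a$. Every finitely generated ideal of $R/\fa$ is the image of a finitely generated ideal containing $a$, which is invertible. So $R/\fa$ is arithmetical. By \1, the preimage of $\fa$ in $A$ is integrally closed, and $\fa$ is contracted.

Conversely, suppose all regular ideals are contracted, and let $\fa$ be a finitely generated regular ideal. By \2, $R/\fa^{3}$ is Gaussian, so $\fa^{2}/\fa^{3}$ is locally principal by (G1). By Nakayama's lemma, $\fa^{2}$ is locally principal. Being finitely generated and regular, it is invertible. Hence so is $\fa$.

\4 Let $R$ be arithmetical, $M$ a maximal ideal, and $C$ a sufficiently saturated elementary extension of the chain ring $R_{M}$. By Theorem~\ref{thm:ext}, the map $A\rightarrow C$ extends to a valuation overring $W$. The induced map $B\subseteq W(t)\rightarrow C(t)$ annihilates $I$, so it gives an $R$-algebra map $R^{\sharp}\rightarrow C(t)$. A finite linear system over $R$ that is solvable in $R^{\sharp}$ is thus solvable in $C(t)$. It is then solvable in $C$ by faithful flatness, and hence in $R_{M}$. As $M$ is arbitrary, it is solvable in $R$.

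Conversely, a ring is arithmetical if and only if $(a:b)+(b:a)$ is the unit ideal for all elements $a,b$ \cite{J}. This says that the linear system $sa=ub$, $(1-s)b=va$ has a solution $(s,u,v)$, a condition that descends along pure maps.
\end{proof}

\begin{corollary}\label{cor:main}
For a ring $R$, the following statements are equivalent:\\
\1 $R$ is Gaussian;\\
\2 $R$ is a cyclically pure subring of a homomorphic image of a B\'ezout domain;\\
\3 $R$ is a cyclically pure subring of an arithmetical ring;\\
\4 Every homomorphic image of $R$ embeds in an arithmetical ring.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:main}\2 gives \1 $\Rightarrow$ \2, and \2 $\Rightarrow$ \3 $\Rightarrow$ \4 are clear. Theorem~\ref{thm:main}\1 and \2 together give \4 $\Rightarrow$ \1.
\end{proof}

\begin{remark}
\1 A domain is Pr\"ufer if and only if all its ideals are integrally closed \cite[Section 24]{Gi}. This criterion cannot hold verbatim for Gaussian rings, because nilpotent elements are integral over the zero ideal. Theorem~\ref{thm:main}\2 shows that it does hold when integral closures are computed in a polynomial presentation.

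\2 Hochster proved that cyclic purity implies purity over a Noetherian ring exactly when the ring is locally approximately Gorenstein \cite{Ho}. This is the hypothesis under which Heinzer and Huneke proved the content conjecture \cite{HH}. By Theorem~\ref{thm:main}, any Gaussian ring over which cyclic purity implies purity is arithmetical, whether or not it is Noetherian.
\end{remark}

Even for a local ring, the arithmetical extension in Corollary~\ref{cor:main} cannot always be chosen local.

\begin{example}
Let $K$ be a field, $E$ a vector space with $\dim_{K}E\geq2$, and $R:=K\propto E$. This is one of the non-arithmetical Gaussian rings of \cite[Section 3]{BKM}. Its proper ideals are the $0\propto E'$ with $E'$ a subspace of $E$. They are not totally ordered, so $R$ is not cyclically pure in any chain ring. However, each subspace is an intersection of kernels of linear forms. So the map
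$$R\longrightarrow\prod_{\lambda\in\Hom_{K}(E,K)}K\propto K,\qquad(a,e)\longmapsto\big((a,\lambda(e))\big)_{\lambda}$$
is a cyclically pure embedding in an arithmetical ring.
\end{example}

A ring is \emph{Armendariz} if $fg=0$ implies $c(f)c(g)=0$. Subrings of Gaussian rings have this property, so Corollary~\ref{cor:main}\4 refines the criterion of Anderson and Camillo \cite{AC}. The next example shows that embeddability is strictly stronger.

\begin{example}
Let $k$ be an algebraically closed field, $A:=k[x_{1},\dots,x_{5}]$, and $\m:=(x_{1},\dots,x_{5})$. Let $Q$ be a general five-dimensional space of quadratic forms, and put $I:=QA+\m^{3}$. Then $A/I$ is an Armendariz ring that embeds in no Gaussian ring.
\end{example}

\begin{proof}
The forms in $Q$ have no common projective zero, so $QA$ is a reduction of $\m^{2}$. Hence $\overline{I}=\m^{2}\neq I$, and Theorem~\ref{thm:main}\1 applies.

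The reducible quadrics form a variety of dimension $8$ in $\mathbb{P}^{14}$, which a general $\mathbb{P}^{4}$ misses. So $Q$ contains no nonzero product of linear forms. Let $f,g$ be nonzero polynomials in $t$ over $A/I$ with $fg=0$. Neither has unit content, so their coefficients lie in $\m/I$. If both had nonzero linear part in the $x_{i}$, specializing $t$ to a general element of $k$ would give a nonzero reducible member of $Q$. So one of them has all its coefficients in $\m^{2}/I$, and $c(f)c(g)=0$.
\end{proof}

\section{Gauss lemma and integral dependence}\label{sec:5}

Kronecker's theorem states that $c(f)c(g)$ is integral over $c(fg)$ in any ring (see \cite[Chapter 1]{HS}). So a Gaussian ring is one in which a particular family of integral dependence relations become ideal memberships. This section shows that the same then happens to all such relations.

\begin{definition}
A \emph{membership law} is a tuple $(f;g_{1},\dots,g_{n})$ of polynomials in $\Z[x_{1},\dots,x_{m}]$. It \emph{holds} in a ring $R$ if $f(a)\in(g_{1}(a),\dots,g_{n}(a))R$ for every $a\in R^{m}$.
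\end{definition}

\begin{thm}\label{thm:laws}
For a membership law $(f;g_{1},\dots,g_{n})$, the following statements are equivalent:\\
\1 It holds in every Gaussian ring;\\
\2 It holds in every Pr\"ufer domain;\\
\3 It holds in the ring of integers of every number field;\\
\4 $f$ is integral over the ideal $(g_{1},\dots,g_{n})$ of $\Z[x_{1},\dots,x_{m}]$.\\
Moreover, a ring is Gaussian if and only if all these laws hold in it.
\end{thm}

\begin{proof}
The implications \1 $\Rightarrow$ \2 $\Rightarrow$ \3 are clear. Write $\Z[x]$ for $\Z[x_{1},\dots,x_{m}]$.

\4 $\Rightarrow$ \1. Let $R$ be Gaussian and $a\in R^{m}$. The evaluation map from $\Z[x]$ to the Gaussian ring $R/(g_{1}(a),\dots,g_{n}(a))$ has integrally closed kernel by Theorem~\ref{thm:main}\1. This kernel contains the $g_{i}$, hence $f$.

\3 $\Rightarrow$ \4. Suppose \4 fails. By the valuative criterion, all $g_{i}/f$ lie in the maximal ideal of some valuation overring of $\Z[x]$. So they lie in a maximal ideal $\mathfrak{n}$ of $A:=\Z[x,g_{1}/f,\dots,g_{n}/f]$. The field $A/\mathfrak{n}$ is finite, say of characteristic $p$. Choose a prime $\mathfrak{q}\subseteq\mathfrak{n}$ maximal with respect to $pf\notin\mathfrak{q}$. Every nonzero prime of the Noetherian local domain $(A/\mathfrak{q})_{\mathfrak{n}}$ contains $pf$, so this domain has dimension one. It has characteristic zero, and by the dimension formula its quotient field is a number field.

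Let $v$ be a discrete valuation of this field whose ring dominates $(A/\mathfrak{q})_{\mathfrak{n}}$. The image $a$ of $x$ is $v$-integral and satisfies $v(f(a))<\infty$ and $v(f(a))<v(g_{i}(a))$ for all $i$. These inequalities persist when $a$ is replaced by a sufficiently close tuple of algebraic integers of the field. So \3 fails.

The last assertion follows because the content formula, in each pair of degrees, is a finite set of membership laws.
\end{proof}

\begin{example}
Let $I_{r}(M)$ denote the ideal of $r\times r$ minors of a matrix $M$. Over a discrete valuation ring, the Smith normal form gives $I_{r-1}(M)I_{r+1}(M)\subseteq I_{r}(M)^{2}$. For each matrix size this is a finite set of membership laws, valid in Dedekind domains by localization. So the inclusion holds over every Gaussian ring, although matrices over such a ring need not be diagonalizable even locally.
\end{example}

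Next we replace the polynomial ring by an arbitrary regular ring.

\begin{thm}\label{thm:reg}
For an ideal $I$ of a regular Noetherian ring $A$, the following statements are equivalent:\\
\1 $I$ is integrally closed;\\
\2 $A/I$ embeds in an Artinian principal ideal ring;\\
\3 $A/I$ embeds in a Gaussian ring.\\
Consequently, $\overline{J}R=JR$ for every ideal $J$ of $A$ and every Gaussian $A$-algebra $R$.
\end{thm}

\begin{proof}
\1 $\Rightarrow$ \2. Since $A$ is a finite product of domains, we may assume that it is a domain. If $I=0$, use $\qf(A)$. Otherwise $A/I$ embeds in the product of the rings $V/IV$, where $V$ ranges over the finitely many Rees valuation rings of $I$ \cite[Chapter 10]{HS}.

\2 $\Rightarrow$ \3 is clear.

\3 $\Rightarrow$ \1. By Theorem~\ref{thm:irr}, we may assume that $I$ is the kernel of a map from $A$ to a chain ring $C$. After localizing, $A$ is local. Popescu proved that every regular local ring is a filtered colimit of regular local rings essentially of finite type over $\Z$ \cite{Po}. An equation of integral dependence over $I$ descends to one of these rings. So we may assume that $A$ is a quotient of a localization $A_{0}$ of some $\Z[x_{1},\dots,x_{m}]$.

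The kernel of $A_{0}\rightarrow C$ is integrally closed, by Corollary~\ref{cor:ker} and localization. By \1 $\Rightarrow$ \2 for $A_{0}$, the ring $A/I$ embeds in an Artinian principal ideal ring. Passing to its local factors and localizing $A$ again, we may assume that $C$ is an Artinian chain ring and that $A\rightarrow C$ is local.

By \cite[Theorem 1.1]{AFH}, this map factors as $A\rightarrow A'\rightarrow C$, where $A'$ is a Noetherian local ring, the first map is flat and local with regular closed fiber, and the second is surjective. So $A'$ is regular. The maximal ideal of $C$ is principal, hence the kernel of $A'\rightarrow C$ contains all but at most one member of some regular system of parameters. Thus $A\rightarrow C$ factors through a discrete valuation ring or a field, and its kernel is integrally closed.

For the last assertion, apply \3 $\Rightarrow$ \1 to the kernel of $A\rightarrow R/JR$.
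\end{proof}

\begin{example}
Regularity cannot be omitted. Let $k$ be a field, $A:=k[t^{2},t^{3}]$, and $I:=t^{2}A$. Then $A/I\cong k\propto k$ is a chain ring, while $t^{3}\in\overline{I}\setminus I$. For the same reason, $D[X]$ cannot be replaced by an arbitrary domain in Theorem~\ref{thm:ext}.
\end{example}

\begin{remark}
By Theorem~\ref{thm:main}, every polynomial over a Gaussian ring acquires principal content in one cyclically pure extension. Over any ring, a polynomial whose content becomes locally principal in a cyclically pure extension is Gaussian. Whether the converse holds for an individual Gaussian polynomial over a non-Gaussian ring is not settled here.
\end{remark}

\begin{thebibliography}{99}
\bibitem{AC} D. D. Anderson and V. Camillo, Armendariz rings and Gaussian rings, Comm. Algebra 26 (1998) 2265--2272.
\bibitem{AFH} L. L. Avramov, H.-B. Foxby and B. Herzog, Structure of local homomorphisms, J. Algebra 164 (1994) 124--145.
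\bibitem{BKM} C. Bakkari, S. Kabbaj and N. Mahdou, Trivial extensions defined by Pr\"ufer conditions, J. Pure Appl. Algebra 214 (2010) 53--60; arXiv:0808.0275.
\bibitem{BG} S. Bazzoni and S. Glaz, Gaussian properties of total rings of quotients, J. Algebra 310 (2007) 180--193.
\bibitem{CK} C. C. Chang and H. J. Keisler, Model Theory, third edition, North-Holland, Amsterdam, 1990.
\bibitem{Co} F. Couchot, Gaussian trivial ring extensions and fqp-rings, Comm. Algebra 43 (2015) 2863--2874; arXiv:1507.02248.
\bibitem{DT} G. Donadze and V. Z. Thomas, Bazzoni-Glaz conjecture, J. Algebra 420 (2014) 141--160; arXiv:1203.4072.
\bibitem{FS} L. Fuchs and L. Salce, Modules over Non-Noetherian Domains, Math. Surveys Monogr. 84, Amer. Math. Soc., Providence, 2001.
\bibitem{FSh} L. Fuchs and S. Shelah, Kaplansky's problem on valuation rings, Proc. Amer. Math. Soc. 105 (1989) 25--30.
\bibitem{GR} O. Gabber and L. Ramero, Almost Ring Theory, Lecture Notes in Mathematics 1800, Springer-Verlag, Berlin, 2003.
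\bibitem{Gi} R. Gilmer, Multiplicative Ideal Theory, Marcel Dekker, New York, 1972.
\bibitem{HH} W. Heinzer and C. Huneke, Gaussian polynomials and content ideals, Proc. Amer. Math. Soc. 125 (1997) 739--745.
\bibitem{Ho} M. Hochster, Cyclic purity versus purity in excellent Noetherian rings, Trans. Amer. Math. Soc. 231 (1977) 463--488.
\bibitem{HS} C. Huneke and I. Swanson, Integral Closure of Ideals, Rings, and Modules, Cambridge University Press, 2006.
\bibitem{Il} L. Illusie, Complexe cotangent et d\'eformations I, Lecture Notes in Mathematics 239, Springer-Verlag, Berlin, 1971.
\bibitem{J} C. U. Jensen, Arithmetical rings, Acta Math. Acad. Sci. Hungar. 17 (1966) 115--123.
\bibitem{LR} K. A. Loper and M. Roitman, The content of a Gaussian polynomial is invertible, Proc. Amer. Math. Soc. 133 (2005) 1267--1271.
\bibitem{Lu} T. G. Lucas, Gaussian polynomials and invertibility, Proc. Amer. Math. Soc. 133 (2005) 1881--1886.
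\bibitem{Lu2} T. G. Lucas, The Gaussian property for rings and polynomials, Houston J. Math. 34 (2008) 1--18.
\bibitem{ML} S. Mac Lane, A construction for absolute values in polynomial rings, Trans. Amer. Math. Soc. 40 (1936) 363--395.
\bibitem{Mx} M. Maex, The integral (log) cotangent complex of extensions of valued fields, preprint, 2026, arXiv:2604.01992.
\bibitem{Ma} E. Matlis, Injective modules over Pr\"ufer rings, Nagoya Math. J. 15 (1959) 57--69.
\bibitem{Po} D. Popescu, On a question of Swan (with an appendix by K. \v{C}esnavi\v{c}ius), Algebr. Geom. 6 (2019) 716--729.
\bibitem{St} The Stacks Project Authors, The Stacks Project, https://stacks.math.columbia.edu.
\bibitem{T} H. Tsang, Gauss's Lemma, Ph.D. thesis, University of Chicago, 1965.
\bibitem{Z} O. Zariski, Local uniformization on algebraic varieties, Ann. of Math. 41 (1940) 852--896.
\bibitem{Zh} X. Zhang, The finitistic weak dimensions of Gaussian rings, preprint, 2026, arXiv:2609.38241.
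\end{thebibliography}
\end{document}
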